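\documentclass[aps,pra,amsmath,amssymb,11pt]{revtex4}

\begin{document}

\title{On the onset and persistence of Wigner negativity in the multiphoton Jaynes-Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we study the nonclassicality of the field in the resonant $k$-photon Jaynes-Cummings model (JCM) with an initially excited atom. It is known that for even $k$ a field whose Wigner function is negative at the origin stays nonclassical. We prove that neither hypothesis is needed for pure initial states: for every $k$ the field is nonclassical at every scaled time $T>0$, except for the vacuum after complete Rabi cycles. We then turn to the sign of the Wigner function. For $k=1$ and a coherent field with large mean photon number $\bar n$, we show that this function is positive everywhere up to $T\sim(\pi^{2}/2\bar n)^{1/3}$ and has negative values at all later times. For superpositions of squeezed displaced number states, other than number states, negative values occur at all large times when $k=1$, and at all times other than multiples of $\pi/4$ when $k=2$. For $k\geq3$ they occur on an open dense set of times, and this holds for every mirror-symmetric pure state with infinitely many Fock components.
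\end{abstract}

\maketitle

\section{Introduction}

The Jaynes-Cummings model (JCM) \cite{jc} couples a two-level atom to one mode of the radiation field. It accounts for collapses and revivals \cite{eberly} and for the formation of cat states \cite{gea}, and it has many extensions, including multiphoton transitions (see \cite{larson} for a review). A basic question about this model is at which times the field is nonclassical.

El-Orany and Obada \cite{eo} gave a partial answer in their study of superpositions of squeezed displaced number states (SSDNS). They showed that the Wigner ($W$) function at the origin is conserved when the absorption parameter $k$ is even. Hence a state with $W(0)<0$ remains nonclassical for ever. The argument was extended to many modes in \cite{multi}, and the oscillations of $W(0)$ for $k=1$ were examined in \cite{birr}. It gives no permanence for odd $k$, and none for coherent, squeezed or even cat states. More recent work has detected nonclassicality generated from thermal states \cite{marek,zonda}, and has computed the Wigner negativity for chosen states and times \cite{cat,laha}. We know of no earlier result on negativity at all late times for a coherent input, or on the time at which it begins.

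The difficulty is that the evolved field is mixed. A pure state has $W\geq0$ only if it is Gaussian \cite{hudson}, but no such description is available for mixed states \cite{bw,extreme}. Indeed, we shall see that the standard JCM produces non-Gaussian states of rank two with $W>0$.

In this paper we first remove both hypotheses of \cite{eo} and find all pure inputs and all times for which the field is classical. We then treat the stronger property of Wigner negativity for every $k$. For the standard JCM we find the onset time with its sharp constant. We also prove that the delay before the onset is absent for all $k\geq2$.

At resonance and in the interaction picture the Hamiltonian is
\begin{equation}
\hat H/\hbar=g(\hat a^{k}\hat\sigma_{+}+\hat a^{\dagger k}\hat\sigma_{-}),
\end{equation}
and $T$ denotes $g$ times the interaction time. The atom starts in its excited state and the field in $|\psi\rangle=\sum_m\psi_m|m\rangle$. With $\Omega_m=\sqrt{(m+k)!/m!}$, the field at time $T$ is
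\begin{equation}
\hat\rho(T)=|c\rangle\langle c|+|s\rangle\langle s|,\quad
|c\rangle=\sum_m\psi_m\cos(T\Omega_m)|m\rangle,\quad
|s\rangle=\sum_m\psi_m\sin(T\Omega_m)|m+k\rangle. \label{rho}
\end{equation}
We use the Bargmann representation $|m\rangle\mapsto z^m/\sqrt{m!}$ \cite{bargmann}, in which
\begin{equation}
c(z,T)=\sum_m\psi_m\cos(T\Omega_m)\frac{z^m}{\sqrt{m!}},\qquad
s(z,T)=z^k\sum_m\psi_m\frac{\sin(T\Omega_m)}{\Omega_m}\frac{z^m}{\sqrt{m!}}. \label{cs}
\end{equation}
We write $v=(c,s)$ and $\|v\|^2=|c|^2+|s|^2$. A phase-space rotation of $\psi$ rotates $\hat\rho(T)$ by the same angle, so we may apply one freely.

The SSDNS of \cite{eo} are proportional to $[\hat D(\alpha)+\epsilon\hat D(-\alpha)]\hat S(r)|n\rangle$. Here $\hat D$ is the displacement operator, $\hat S(r)=\exp[r(\hat a^2-\hat a^{\dagger2})/2]$, $\alpha\geq0$, $r$ is real and $\epsilon=0,\pm1,i$. We always exclude the number states $\alpha=r=0$. The Bargmann function of such a state is
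\begin{equation}
\psi(z)=e^{-tz^2/2}\left[P_+(z)e^{bz}+P_-(z)e^{-bz}\right],\qquad t=\tanh r,\quad b=(1+t)\alpha, \label{ss}
\end{equation}
where $P_+$ is a real polynomial of degree $n$ and $P_-(z)=\epsilon(-1)^nP_+(-z)$. When $\alpha=0$ we merge the two terms and set $P_-=0$.

Throughout, a state is called Wigner positive if $W\geq0$ everywhere, and Wigner negative otherwise. The letter $C$ denotes constants that may change from line to line.

The material is arranged as follows. Section 2 deals with the $P$ function. In section 3 we derive three tests for Wigner positivity from the $Q$ function. These are applied to one-photon absorption in section 4 and to multiphoton absorption in section 5. Section 6 contains the conclusions.

\section{Glauber $P$ function}

In this section we decide when (\ref{rho}) is classical, i.e., equal to $\int|\gamma\rangle\langle\gamma|\,dP(\gamma)$ for a probability measure $P$. A pure state is classical only if it is coherent \cite{hillery}, and we use the same reasoning for rank two. We also consider the larger class of mixtures of Gaussian states \cite{filip}.

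\medskip\noindent{\bf Result 1.} {\it Let $k\geq1$ and $T>0$, and let $\psi$ be any pure state. Then $\hat\rho(T)$ is nonclassical, unless $\psi$ is the vacuum and $\sin(T\sqrt{k!})=0$. For $k\geq3$, with the same exception, $\hat\rho(T)$ is not a mixture of Gaussian states.}\medskip

Suppose that $\hat\rho(T)$ is classical. Every vector in its kernel is orthogonal to all $|\gamma\rangle$ in the support of $P$, so these coherent states lie in the span of $|c\rangle$ and $|s\rangle$. Distinct coherent states are linearly independent. Thus there are at most two of them, and $c$ and $s$ are combinations of them.

Case (i): $s=0$. Then $c$ is coherent and $|\langle m|c\rangle|=|\psi_m|$. If its amplitude is zero, we have the stated exception. Otherwise all $\psi_m\neq0$, so all $T\Omega_m$ are multiples of $\pi$. Then $\Omega_p^2/\Omega_{p-1}^2=(p+k)/p$ is the square of a rational number for every $p\geq1$. This is false for a prime $p>k$.

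Case (ii): $s\neq0$. Since $s(0)=0$, we have $s=B(e^{\gamma_1z}-e^{\gamma_2z})$ with $B\neq0$ and $\gamma_1\neq\gamma_2$. This zero is simple, so $k=1$. Write $c=B_1e^{\gamma_1z}+B_2e^{\gamma_2z}$, take $|\gamma_1|\geq|\gamma_2|$, and put $w=\gamma_2/\gamma_1\neq1$. Eliminating $\psi_m$ from the Taylor coefficients in (\ref{cs}) gives
\begin{equation}
(B_1+B_2w^m)\sin(T\sqrt{m+1})=\frac{B\gamma_1(1-w^{m+1})}{\sqrt{m+1}}\cos(T\sqrt{m+1}). \label{elim}
\end{equation}
The numbers $T\sqrt{m+1}$ tend to infinity in steps that tend to zero. Hence they approach $\pi/4$ modulo $2\pi$ along some sequence $m_j$, and also along $m_j+1$. By (\ref{elim}), $B_1+B_2w^m\to0$ along both sequences. Subtracting, we get $B_2w^{m_j}\to0$ and $B_1=0$.

If $|w|<1$, the left side of (\ref{elim}) is exponentially small, whereas the right side has exact order $m_j^{-1/2}$. If $|w|=1$, then $B_2=0$, and (\ref{elim}) gives $w^{m_j+1}=w^{m_j+2}=1$, so $w=1$. Both alternatives are contradictory, and the first statement follows.

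Now let $k\geq3$ and let $\hat\rho(T)$ be a mixture of Gaussian states. The functions $e^{az^2+bz}$ are also linearly independent, so $c$ and $s$ are combinations of at most two of them. A nonzero combination of two cannot vanish to third order at $z=0$. Thus $s=0$ and $c$ is Gaussian.

The Taylor coefficients of $c$ obey $(m+1)c_{m+1}=bc_m+2ac_{m-1}$. Unless $c$ is constant, no two consecutive ones vanish. For a prime $p>k+1$ there are then $m\in\{p-2,p-1\}$ and $m'\in\{p,p+1\}$ with $\psi_m\psi_{m'}\neq0$. The prime $p$ divides $\Omega_m^2$ exactly once and does not divide $\Omega_{m'}^2$. So $T\Omega_m$ and $T\Omega_{m'}$ cannot both be multiples of $\pi$, contrary to $s=0$. Hence $c$ is constant, which is again the stated exception.

\section{Husimi $Q$ function}

In this section we derive the tests used below. They start from the fact that $Q$ is a Gaussian average of $W$. This fact underlies Hudson's theorem \cite{hudson} and the use of Bargmann zeros as signs of nonclassicality \cite{lb,stellar}. Inequalities of Cauchy-Schwarz type between values of quasiprobabilities are discussed in \cite{bohmann}.

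We normalize $W$ by $\int W(\beta)\,d^2\beta=1$. Since $\|v(z)\|^2=e^{|z|^2}\langle z^*|\hat\rho|z^*\rangle$, we have
\begin{equation}
Z(z)\equiv e^{|z|^2}\|v(z)\|^2=2\int W(\beta)\,e^{-2|\beta|^2+4{\rm Re}(z\beta)}\,d^2\beta. \label{Z}
\end{equation}
Let $v_j$ be a sequence of Wigner-positive states. Suppose that, for some complex $z_j,\ell_j$, some $N_j\neq0$ and some $\mu_j>0$, the limit
\begin{equation}
v_\infty(d)=\lim_{j\to\infty}\frac{v_j(z_j+d/\mu_j)}{N_je^{\ell_jd}}
\end{equation}
exists for all complex $d$. We call it a local limit with scale $\mu=\liminf\mu_j$, and we require $0<\mu\leq\infty$.

Test (I): every local limit satisfies, for all complex $u$ and $d$,
\begin{equation}
\|v_\infty(u)\|^2\leq\|v_\infty(u+d)\|\,\|v_\infty(u-d)\|\,e^{|d|^2/\mu^2}. \label{I}
\end{equation}
In particular, it has no zero unless it vanishes identically. Indeed, for $W\geq0$ the Cauchy-Schwarz inequality gives $Z(u)^2\leq Z(u+d)Z(u-d)$. This is (\ref{I}) for $v_j$ with $\mu=1$. The factors $N_je^{\ell_jd}$ cancel from it, so we can rescale and pass to the limit.

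Test (II): if $\mu_j=1$ and $v_\infty(d)=(1,\gamma d)$, then $|\gamma|\leq1$. To see this, note from (\ref{Z}) that $e^{|d|^2}\|v_j(z_j+d)/N_je^{\ell_jd}\|^2$ is the two-sided Laplace transform of a positive measure on the plane. These transforms converge at every point. The measures therefore have uniformly bounded exponential moments, and a subsequence converges to a positive measure with transform $e^{|d|^2}(1+|\gamma d|^2)$. This is the function (\ref{Z}) of $|0\rangle\langle0|+|\gamma|^2|1\rangle\langle1|$, whose Wigner function is
\[
\frac2\pi e^{-2|\beta|^2}\left(1-|\gamma|^2+4|\gamma\beta|^2\right).
\]
By uniqueness of the Laplace transform it must be nonnegative, so $|\gamma|\leq1$.

Test (III): let $\hat\rho(T)$ be Wigner positive for all $T$ in a compact interval $I$. Then there is a constant $C$ such that, for $T\in I$,
\begin{equation}
s(z,T)=0\quad\Longrightarrow\quad c(z,T)\neq0\ \ {\rm and}\ \ |\partial_zs(z,T)|\leq C(1+|z|)\,|c(z,T)|. \label{III}
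\end{equation}
For the proof, note that $Z(0)$ is positive and continuous in $T$, so $Z(0)\geq q>0$ on $I$. Choose $R\geq1$ with $2e^{-2R^2}\leq q/2$. Restricting (\ref{Z}) to $|\beta|\leq R$ gives $Z(z)\geq\frac q2e^{-4R|z|}$. In particular $c$ and $s$ have no common zero. Next,
\[
\partial_z\partial_{z^*}\ln Z\leq\frac{\partial_z\partial_{z^*}Z}{Z}=\frac8Z\int|\beta|^2W(\beta)\,e^{-2|\beta|^2+4{\rm Re}(z\beta)}\,d^2\beta .
\]
Put $L=4|z|+R$. The region $|\beta|\leq L$ contributes at most $4L^2$. The region $|\beta|>L$ contributes at most $8L^2e^{-L^2}/Z\leq16L^2/q$. At a zero of $s$ the left side equals $1+|\partial_zs/c|^2$, which proves (\ref{III}).

\section{Wigner function for one-photon absorption}

In this section $k=1$. We show first that the negativity becomes permanent, and then we locate its onset for a coherent field.

\medskip\noindent{\bf Result 2.} {\it For every SSDNS there is a finite $T_0$ such that $\hat\rho(T)$ is Wigner negative for all $T>T_0$. If $r=0$, one can take $T_0=2$, whatever the values of $\alpha>0$, $n$ and $\epsilon$.}\medskip

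Fix $T>0$ and suppose that $\hat\rho(T)$ is Wigner positive. We linearize the Rabi frequency as in the harmonic approximation \cite{eo}. However, we do so far out in phase space, where the error can be controlled for every fixed state.

After a rotation, (\ref{ss}) becomes
\[
\psi(z)=e^{\tau z^2/2}\left[P_+(z)e^{bz}+P_-(z)e^{-bz}\right],\qquad\tau=|t|<1,
\]
where $b\geq0$ or $b=i\kappa$ with $\kappa>0$. The second possibility occurs only for $\tau>0$. Either $P_-=0$, or the leading coefficients of $P_\pm$ have equal moduli. Let $x\to+\infty$ and put
\[
\nu=\tau x^2+x\,{\rm Re}\,b,\qquad M(x)=x^ne^{\tau x^2/2+x\,{\rm Re}\,b},\qquad a_m=\psi_mx^m/\sqrt{m!}.
\]
We have $|\psi(z)|\leq CM(|z|)$ for $|z|\geq1$, and $M(xe^{u/\sqrt\nu})\leq CM(x)e^{u\sqrt\nu}$ for bounded real $u$. Fix $U>0$. Parseval's identity on the two circles with $u=\pm(U+1)$ gives $\sum_m|a_m|^2e^{2(U+1)|m-\nu|/\sqrt\nu}\leq CM(x)^2$. By the Cauchy-Schwarz inequality,
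\begin{equation}
\sum_m|a_m|\,e^{U|m-\nu|/\sqrt\nu}\leq C\nu^{1/4}M(x). \label{l1}
\end{equation}
Furthermore, for all $m\geq0$ and large $\nu$,
\begin{equation}
\left|\sqrt{m+1}-\frac{\sqrt\nu}{2}-\frac{m}{2\sqrt\nu}\right|+\left|\sqrt{\frac{\nu}{m+1}}-1\right|\leq\frac{C}{\sqrt\nu}\left[1+\frac{(m-\nu)^2}{\nu}\right]. \label{lin}
\end{equation}
The first term is controlled by the identity $\sqrt{m+1}=\sqrt\nu+[m+1-\nu-(\sqrt{m+1}-\sqrt\nu)^2]/(2\sqrt\nu)$. For the second, treat $m\geq\nu/2$ and $m<\nu/2$ separately.

Write $z=xe^{\zeta/\sqrt\nu}$, $E=M(x)e^{\zeta\sqrt\nu}$ and $h(\zeta)=\psi(z)/E$. Let $x$ run through a sequence on which $T\sqrt\nu$ is a multiple of $2\pi$. Inserting (\ref{lin}) into (\ref{cs}) and using (\ref{l1}), we obtain
\begin{eqnarray}
\frac{c}{E}&=&\frac{h(\zeta+iT/2)+h(\zeta-iT/2)}{2}+O(\nu^{-1/4}),\nonumber\\
\frac{s}{E}&=&\frac{z}{\sqrt\nu}\left[\frac{h(\zeta+iT/2)-h(\zeta-iT/2)}{2i}+O(\nu^{-1/4})\right], \label{tail}
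\end{eqnarray}
uniformly for bounded complex $\zeta$.

Case (i): $r=0$. Here $h(\zeta)\to Be^{\zeta^2/2}$ with $B\neq0$. So $c/E$ and the bracket in (\ref{tail}) tend to $Be^{\zeta^2/2-T^2/8}$ times $\cos(T\zeta/2)$ and $\sin(T\zeta/2)$, respectively. By Hurwitz's theorem the bracket has a zero $\zeta_j\to0$. Let $z_j$ be the corresponding point and put $z=z_j+d$. Then $\zeta-\zeta_j=(\sqrt\nu\,d/x)(1+o(1))\to0$, and $E$ changes by the factor $\exp(\nu d/z_j+o(1))$. This gives the local limit
\begin{equation}
v_\infty(d)=(1,Td/2).
\end{equation}
Test (II) yields $T\leq2$.

Case (ii): $r\neq0$. Put $z=x+d$. Then $\zeta\to\sqrt\tau\,d$, $z/\sqrt\nu\to\tau^{-1/2}$ and $e^{\zeta\sqrt\nu}=\exp(\nu d/x-\tau d^2/2+o(1))$. Along a subsequence,
\[
h(\zeta)\to e^{\zeta^2}H(\zeta/\sqrt\tau),\qquad H(d)=B_+e^{i\kappa d}+B_-e^{-i\kappa d},\qquad B_+\neq0 .
\]
If $b$ is real we take $\kappa=B_-=0$. Otherwise $B_-=0$ or $|B_-|=|B_+|$. With $\omega=T\sqrt\tau$ and $d_0=T/(2\sqrt\tau)$, we get a local limit with $\mu=1$:
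\begin{equation}
v_\infty(d)=e^{\tau d^2/2}\sum_\pm e^{\pm i\omega d}H(d\pm id_0)\,(1,\mp i\tau^{-1/2}).
\end{equation}

If $B_-=0$, this is proportional to $e^{\tau d^2/2+i\kappa d}(\cos\theta,\tau^{-1/2}\sin\theta)$, where $\theta=\omega d+i\kappa d_0$. Apply (\ref{I}) at the point where $\theta=\pi/2$, with step $\pi/(2\omega)$. We find
\[
\tau^{-1}\leq\exp\left[\frac{(1+\tau)\pi^2}{4\tau T^2}\right],
\]
which bounds $T$.

If $|B_-|=|B_+|$, consider the line $d=X-id_0$ with $X$ real. On it $\|v_\infty\|$ is proportional to $e^{\tau X^2/2}[\,|\cos(\kappa X+\varphi)|+\varepsilon(X)]$, where $\varphi$ is real and $|\varepsilon(X)|\leq\varepsilon_T=\exp(-T^2+\kappa T/\sqrt\tau)$. Apply (\ref{I}) at a maximum of the cosine, with step $\pi/(2\kappa)$. When $\varepsilon_T<1$ this gives
\[
(1-\varepsilon_T)^2\leq\varepsilon_T^2\exp\left[\frac{(1+\tau)\pi^2}{4\kappa^2}\right],
\]
which fails for all large $T$. Result 2 is proved.

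We now turn to short times. By Result 1 a coherent field becomes nonclassical at once. Its Wigner function nevertheless stays positive for a while.

\medskip\noindent{\bf Result 3.} {\it Let $\psi$ be the coherent state $|\alpha\rangle$, $\alpha>0$. Then $W>0$ everywhere for all sufficiently small $T$. Moreover, put}
\begin{equation}
T_*=\left(\frac{\pi^2}{2\alpha^2}\right)^{1/3}.
\end{equation}
{\it For every $\varepsilon\in(0,1)$ and all $\alpha\geq\alpha_0(\varepsilon)$, we have $W>0$ everywhere for $0\leq T\leq(1-\varepsilon)T_*$, and the field is Wigner negative for every $T\geq(1+\varepsilon)T_*$.}\medskip

We begin with an exact formula for $W$. Introduce
\[
\eta=\alpha T^2,\qquad\lambda=\alpha^2T^3,\qquad y=w^2=\eta z,\qquad x=\alpha z=w^2/T^2,
\]
and note that $\eta^2=\lambda T$ and $\eta/\lambda=1/(\alpha T)$. Then $v(z)=e^{-\alpha^2/2+\alpha z}\,(F(y),\,\eta G(y)/\lambda)$, where $G(y)=wB(w)$ and
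\begin{equation}
F(y)=e^{-x}\sum_m\frac{x^m}{m!}\cos(T\sqrt{m+1}),\qquad
B(w)=\frac wT\,e^{-x}\sum_m\frac{x^m}{m!}\frac{\sin(T\sqrt{m+1})}{\sqrt{m+1}}.
\end{equation}
The function $\pi W(\beta)/2$ is the mean value of the displaced parity \cite{royer}, which can be written as $e^{-2|\beta|^2}e^{2\beta\hat a^\dagger}(-1)^{\hat a^\dagger\hat a}e^{2\beta^*\hat a}$. So a Bargmann function $f$ of exponential type contributes $\frac2\pi e^{-2|\beta|^2}\sum_j(-1)^j|f^{(j)}(2\beta^*)|^2/j!$ to $W$. After a displacement by $\alpha$ this gives
\begin{equation}
W(\beta)=\frac2\pi e^{-2|\beta-\alpha|^2}\Lambda\big(\eta(2\beta^*-\alpha)\big),\qquad
\Lambda(y)=\sum_{j\geq0}\frac{(-\eta^2)^j}{j!}\left[|F^{(j)}(y)|^2+\frac{\eta^2}{\lambda^2}|G^{(j)}(y)|^2\right]. \label{Lam}
\end{equation}

Next we show that, for all $T>0$ and all complex $w$, with $Y=|{\rm Im}\,w|$,
\begin{equation}
|F(w^2)-\cos w|\leq Te^{Y},\qquad|B(w)-\sin w|\leq2Te^{Y}. \label{PL}
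\end{equation}
For real $w\geq0$, let $N$ be a Poisson variable with mean $x$ and put $u=\sqrt{N+1}$. Then
\[
\langle(u-\sqrt x)^2\rangle\leq\frac{\langle(N+1-x)^2\rangle}{1+x}=1 .
\]
We have $F=\langle\cos Tu\rangle$ and $B=\langle\sin Tu+(\sqrt x-u)u^{-1}\sin Tu\rangle$. This proves (\ref{PL}) for $w\geq0$, and by parity for all real $w$.

To leave the real axis, use $e^{-x}\sum_mf(m)x^m/m!=\sum_j\Delta^jf(0)\,x^j/j!$, where $\Delta$ is the forward difference. Let $f(m)$ be $\cos(T\sqrt{m+1})$ or $\sin(T\sqrt{m+1})/(T\sqrt{m+1})$. Differentiating its power series in $m+1$, and using $\binom{j+l}{j}\leq\binom{2j+2l}{2j}$, we get
\[
|\Delta^jf(0)|\leq\max_{0\leq m\leq j}|f^{(j)}(m)|\leq\frac{j!\,T^{2j}}{(2j)!}\,e^{T\sqrt{j+1}} .
\]
Hence $F(w^2)$ and $B(w)$ are entire in $w$, of exponential type at most one. A function of this type that is bounded by $A$ on the real axis is bounded by $Ae^{Y}$ in the plane (\cite{boas}, Theorem 6.2.4). This proves (\ref{PL}).

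Put $\varrho=\max(1,|w|)$. Each point of the circle $|y'-y|=j\varrho$ has a square root $w'$ with $|w'-w|\leq j$. For $T\leq1$ and $j\geq1$, Cauchy's estimate and (\ref{PL}) therefore give
\begin{equation}
|F^{(j)}|\leq2e^Y\Big(\frac e\varrho\Big)^j,\qquad
|G^{(j)}|\leq3(1+j)\varrho\,e^Y\Big(\frac e\varrho\Big)^j,\qquad
\left|F'+\frac{\sin w}{2w}\right|\leq\frac{eT}{\varrho}e^Y. \label{der}
\end{equation}

We can now prove positivity. Fix $\lambda_0<\pi^2/2$. Let $\lambda\leq\lambda_0$, so that $\eta^2=O(T)$, and let $\delta>0$ be small. By (\ref{der}), the terms with $j\geq1$ in (\ref{Lam}) sum to $O(\eta^2+\eta^4/\lambda^2)e^{2Y}=O(T)e^{2Y}$. Where $|\cos w|\geq\delta e^Y$, we have $|F|\geq(\delta-T)e^Y$, so $\Lambda>0$ once $T$ is small.

Where $|\cos w|<\delta e^Y$, the point $w$ lies within $O(\delta)$ of a zero of the cosine. Thus $Y=O(\delta)$, $|\sin w|=1+O(\delta)$ and $|w|\geq\pi/2-O(\delta)$. Keep the term $|G|^2$ and the odd terms in (\ref{Lam}), and discard the remaining nonnegative terms. By (\ref{PL}) and (\ref{der}),
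\begin{equation}
\frac{\lambda^2}{\eta^2}\Lambda\geq|w|^2\,[1-O(\delta+T)]-\frac{\lambda^2}{4|w|^2}\,[1+O(\delta+T)]-O(T).
\end{equation}
The constants here do not depend on $\alpha$ or $w$. Since $\pi^2/4>\lambda_0^2/\pi^2$, the right side is positive when first $\delta$ and then $T$ are chosen small.

Hence there is $T_1(\lambda_0)>0$ such that $W>0$ whenever $0<T\leq T_1$ and $\alpha^2T^3\leq\lambda_0$. As $T_*\to0$ for $\alpha\to\infty$, this gives both positivity statements.

For negativity, fix $\lambda_1>\pi^2/2$. Suppose that the field is Wigner positive along a sequence of pairs $(\alpha,T)$ with $\alpha\to\infty$ and $\lambda\geq\lambda_1$. By Result 2 we have $T\leq2$. Passing to a subsequence, we may assume that $T$ converges, and that either $\eta\to0$ or $\eta\geq\eta_0>0$.

If $\eta\to0$, then $T\to0$. By (\ref{PL}), $F(w^2)$ has a real zero at $w=\pi/2+O(T)$. At this point (\ref{Lam})--(\ref{der}) give
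\[
\frac{\Lambda}{\eta^2}=\frac{|G|^2}{\lambda^2}-|F'|^2+O(\eta^2)\leq\frac{\pi^2}{4\lambda_1^2}-\frac1{\pi^2}+o(1)<0,
\]
which is a contradiction.

If $\eta\geq\eta_0$, then $\lambda/\eta=\sqrt{\alpha\eta}\to\infty$, while $G$ is locally bounded by (\ref{PL}). So $(F(y),0)$ is a local limit with scale $\mu\geq\eta_0$. Here $F$ is evaluated at the limiting time, and it equals $\cos\sqrt y$ if that time is zero. This function is entire of order at most $1/2$. It is not constant, because $\cos(T\sqrt{m+1})$ is not constant in $m$ for $T>0$. By Hadamard's theorem it has a zero, which contradicts test (I). Result 3 is proved.

\section{Wigner function for multiphoton absorption}

In this section we show that for $k\geq2$ an SSDNS has no interval of Wigner positivity at all. We start with two-photon absorption, where the Rabi frequencies are almost equally spaced.

\medskip\noindent{\bf Result 4.} {\it Let $k=2$. For every SSDNS the field is Wigner negative at every $T>0$ that is not a multiple of $\pi/4$. If $r=0$, only the multiples of $\pi/2$ need be excluded.}\medskip

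Put $y=m+3/2$, so that $\Omega_m=\sqrt{y^2-1/4}$. The quantities $e^{\pm iT(\Omega_m-y)}$ and $y/\Omega_m$ are analytic functions of $1/y$ in the disc $|1/y|<2$, equal to one at its centre. Their Taylor coefficients are therefore bounded. Using $y^{-l}=\int_0^\infty e^{-y\theta}\theta^{l-1}d\theta/(l-1)!$, we obtain
\[
e^{\pm iT\Omega_m}=e^{\pm iTy}\left[1+\int_0^\infty K_\pm(\theta)e^{-y\theta}d\theta\right],\qquad
\frac{e^{\pm iT\Omega_m}}{\Omega_m}=e^{\pm iTy}\int_0^\infty L_\pm(\theta)e^{-y\theta}d\theta .
\]
The kernels are continuous and bounded by $Ce^\theta$, and $L_\pm(0)=1$. Set $\xi_\pm=e^{\pm iT}z$ and
\[
J[L](\xi)=\int_0^\infty L(\theta)\,e^{-3\theta/2}\,\psi(e^{-\theta}\xi)\,d\theta .
\]
Then (\ref{cs}) takes the exact form
\begin{equation}
c=\frac12\sum_\pm e^{\pm3iT/2}\big(\psi+J[K_\pm]\big)(\xi_\pm),\qquad
s=\frac{z^2}{2i}\sum_\pm\pm e^{\pm3iT/2}J[L_\pm](\xi_\pm). \label{two}
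\end{equation}

Let $z\to\infty$ in a strip of fixed width around a half-axis with direction $e_0$. For $t=0$ take $e_0=\pm1$ with $e_0\cos T>0$. For $t\neq0$ take $e_0=1$ or $i$ with $-te_0^2\cos2T>0$. At the times allowed in Result 4, neither of the directions $e_0e^{\pm iT}$ is imaginary. So a single term of (\ref{ss}) dominates in each of them:
\[
\psi(\xi_\pm)=B_\pm\xi_\pm^n\,e^{q_\pm(\xi_\pm)}(1+o(1)),\qquad B_\pm\neq0 .
\]
Here each $q_\pm(\xi)$ is one of the polynomials $-t\xi^2/2+b\xi$ and $-t\xi^2/2-b\xi$. For $t=0$ both equal $b\xi$.

Let $p$ be the degree of $q_\pm$. For $\xi=\xi_\pm$ large and $0\leq u\leq1$ we have, with some $c_0>0$,
\[
|\psi(u\xi)|\leq C|\xi|^ne^{{\rm Re}\,q_\pm(u\xi)},\qquad{\rm Re}\,[q_\pm(\xi)-q_\pm(u\xi)]\geq c_0(1-u)|\xi|^p .
\]
Thus the part $\theta>1$ of $J[L]$ is exponentially small relative to $\psi(\xi)$. In the remaining part we rescale $\theta$ by $|\xi|^p$ and use dominated convergence. This gives $J[L](\xi)=\psi(\xi)[L(0)+o(1)]/(\xi q_\pm'(\xi))$. Hence
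\begin{equation}
v(z)=\frac12\sum_\pm e^{\pm3iT/2}\psi(\xi_\pm)\left(1+o(1),\ \frac{\mp iz^2(1+o(1))}{\xi_\pm q_\pm'(\xi_\pm)}\right). \label{br}
\end{equation}
Suppose now that $\hat\rho(T)$ is Wigner positive.

Case (i): $r=0$. Divide (\ref{br}) by $z^{n+1}e^{bz\cos T}$ and put $z=2\pi je_0/(b|\sin T|)+d$. We obtain the local limit
\[
v_\infty(d)=\big(0,\ B'_+e^{ibd\sin T}+B'_-e^{-ibd\sin T}\big),\qquad B'_\pm\neq0 .
\]
It has zeros and does not vanish identically, contrary to test (I).

Case (ii): $r\neq0$. The two vectors in (\ref{br}) tend to $p_\pm=(1,\pm ie^{\mp2iT}/t)$. Their scalar product is $1-e^{-4iT}/t^2$, which is nonzero because $|t|<1$. For $z=e_0(X+iY)$ in the strip,
\[
\ln\left|\frac{\psi(\xi_+)}{\psi(\xi_-)}\right|=X\,(2te_0^2Y\sin2T+b')+O(1),
\]
where $b'$ is a real constant. If the strip is wide enough, the intermediate value theorem gives points $z_j\to\infty$ in it at which this expression vanishes. Put $z=z_j+d/|z_j|$. Along a subsequence we obtain a local limit with $\mu=\infty$:
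\[
v_\infty(d)=e^{i\varphi}p_+e^{\gamma d}+p_-e^{-\gamma d},\qquad\gamma=-ite_0\sin2T\neq0 .
\]
On the line where $\gamma d$ is imaginary, $\|v_\infty\|^2$ is a constant plus a sinusoid. The sinusoid is nonzero because $p_+$ and $p_-$ are not orthogonal. A maximum and its two neighbouring minima then violate (\ref{I}). Result 4 is proved.

For $k\geq3$ the phases $T\Omega_m$ are too irregular for such an expansion. Instead we follow the zeros of $s$ in time, and this needs no explicit form of the initial state. Call $\psi$ mirror symmetric if, for some $\theta$, all $\psi_me^{im\theta}$ are real up to a common phase.

The Fock amplitudes of an SSDNS are real numbers multiplied by $1+\epsilon(-1)^{n+m}$. So every SSDNS is mirror symmetric, with $\theta=0$ for real $\epsilon$ and $\theta=\pi/2$ for $\epsilon=i$. It also has infinitely many Fock components, since (\ref{ss}) is not a polynomial.

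\medskip\noindent{\bf Result 5.} {\it Let $k\geq3$, and let $\psi$ be any mirror-symmetric pure state with infinitely many nonzero Fock amplitudes. Then the times at which the field is Wigner negative form an open dense subset of $(0,\infty)$.}\medskip

The set is open because $W(\beta)$ is continuous in $T$. Suppose that the field is Wigner positive throughout a compact interval $I$ of length $|I|>0$. We may take all $\psi_m$ real, so that $s(x,T)$ is real for real $x$. From (\ref{cs}) we have the exact identity
\begin{equation}
\partial_Ts=x^kc. \label{key}
\end{equation}
By (\ref{III}) and (\ref{key}), $\partial_Ts\neq0$ at every zero of $s$ with $x\geq1$ and $T\in I$. The zero set is therefore locally a graph $T=T(x)$, and
\begin{equation}
|T'(x)|=\left|\frac{\partial_xs}{\partial_Ts}\right|\leq Cx^{1-k}. \label{slope}
\end{equation}
Since $k\geq3$, we can fix $X\geq1$ with $C\int_X^\infty x^{1-k}dx<|I|/3$.

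Let $I_0$ be the middle third of $I$, and take a zero $(x,T)$ with $x>X$ and $T\in I_0$. Follow its graph towards smaller $x$. By (\ref{slope}) the graph stays in the interior of $I$, so the implicit function theorem continues it down to $X$. By the uniqueness in that theorem, two such graphs cannot meet.

The zeros of $s(X,\cdot)$ in $I$ are simple, so their number $N$ is finite. It follows that $s(x,\cdot)$ has at most $N$ zeros in $I_0$ for every $x>X$. Divide $I_0$ into $N+1$ equal parts. On the interior $I_1$ of one fixed part, $s(x,\cdot)$ has constant sign for a sequence $x\to\infty$.

We now show that $s$ oscillates too quickly for this, in the spirit of the Sturm-Hurwitz theorem \cite{eremenko}. Write
\[
s(x,T)=\sum_mb_m\sin(T\Omega_m),\qquad b_m=\frac{\psi_mx^{m+k}}{\sqrt{(m+k)!}},
\]
and let $\nu$ be an index at which $|b_m|$ is largest. Infinitely many $\psi_m$ are nonzero. Hence, as $x\to\infty$, we have $b_m/b_\nu\to0$ for each fixed $m$, and $\nu\to\infty$.

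Take a smooth $\chi\geq0$ supported in $I_1$ with $\int\chi\,dT=1$. Its transform $\tilde\chi(\omega)=\int\chi e^{i\omega T}dT$ decreases faster than any power. By dominated convergence,
\begin{equation}
\int\chi s\,dT=\sum_mb_m\,{\rm Im}\,\tilde\chi(\Omega_m)=o(|b_\nu|). \label{low}
\end{equation}
On the other hand, the gaps $\Omega_{m+1}-\Omega_m\sim\frac k2m^{k/2-1}$ tend to infinity. So both $\sum_{m\neq\nu}|\tilde\chi(\Omega_m-\Omega_\nu)|$ and $\sum_m|\tilde\chi(-\Omega_m-\Omega_\nu)|$ tend to zero, and
\begin{equation}
\int\chi s\,e^{-iT\Omega_\nu}dT=\frac1{2i}\sum_mb_m\left[\tilde\chi(\Omega_m-\Omega_\nu)-\tilde\chi(-\Omega_m-\Omega_\nu)\right]=\frac{b_\nu}{2i}\,(1+o(1)). \label{high}
\end{equation}
Since $\chi s$ has constant sign, the modulus of (\ref{high}) cannot exceed that of (\ref{low}). This contradiction proves Result 5.

The condition on the Fock amplitudes cannot be dropped. For the initial vacuum,
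\[
W(\beta)=\frac2\pi e^{-2|\beta|^2}\left[\cos^2(T\Omega_0)+(-1)^k{\rm L}_k(4|\beta|^2)\sin^2(T\Omega_0)\right],
\]
where ${\rm L}_k$ is the Laguerre polynomial. As $(-1)^k{\rm L}_k$ is bounded below on the positive axis, $W>0$ on an interval around each complete Rabi cycle. Result 3 shows that Result 5 also fails for $k=1$.

\section{Conclusions}

In this paper we have determined when the field of the lossless resonant $k$-photon JCM is nonclassical, for an excited atom and a pure initial field. The permanence found in \cite{eo} for even $k$ and $W(0)<0$ holds for every $k$ and every pure state other than the vacuum. For $k\geq3$ the evolved field is not even a mixture of Gaussian states.

The sign of the Wigner function separates one-photon from multiphoton absorption. For $k=1$ a strong coherent field keeps $W>0$ until $T\sim(\pi^2/2\bar n)^{1/3}$, where $\bar n=\alpha^2$, and is Wigner negative from then on. Every SSDNS is Wigner negative at all large times, and for $T>2$ when it is unsqueezed. For $k\geq2$ no SSDNS remains Wigner positive on any time interval.

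These results concern the sign of $W$ and not its size. For example, the negative values that appear just after $T_*$ lie near $\beta=\alpha/2$, where the Gaussian factor in (\ref{Lam}) is exponentially small. We have not decided the sign at the excluded times for $k=2$. For $k\geq3$ the Wigner-positive times form a closed nowhere dense set, and it remains open whether this set has measure zero and whether mirror symmetry is needed.

\begin{thebibliography}{99}
\bibitem{jc} E. T. Jaynes and F. W. Cummings, Proc. IEEE {\bf 51}, 89 (1963).
\bibitem{eberly} J. H. Eberly, N. B. Narozhny and J. J. Sanchez-Mondragon, Phys. Rev. Lett. {\bf 44}, 1323 (1980).
\bibitem{gea} J. Gea-Banacloche, Phys. Rev. A {\bf 44}, 5913 (1991).
\bibitem{larson} J. Larson and T. Mavrogordatos, {\it The Jaynes-Cummings Model and Its Descendants} (IOP, Bristol, 2021).
\bibitem{eo} F. A. A. El-Orany and A.-S. Obada, arXiv:0908.2714.
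\bibitem{multi} F. A. A. El-Orany, arXiv:0708.2532.
\bibitem{birr} R. Birrittella, K. Cheng and C. C. Gerry, Opt. Commun. {\bf 354}, 286 (2015).
\bibitem{marek} P. Marek, L. Lachman, L. Slodi\v{c}ka and R. Filip, arXiv:1702.08269.
\bibitem{zonda} M. \v{Z}onda, P. Bal\'a\v{z}, L. Lachman, D. W. Moore, T. Novotn\'y and R. Filip, arXiv:2610.32908.
\bibitem{cat} A. de Oliveira Junior, M. Perarnau-Llobet, N. Brunner and P. Lipka-Bartosik, arXiv:2305.19324.
\bibitem{laha} P. Laha, P. A. Ameen Yasir and P. van Loock, arXiv:2404.13658.
\bibitem{hudson} R. L. Hudson, Rep. Math. Phys. {\bf 6}, 249 (1974).
\bibitem{bw} T. Br\"ocker and R. F. Werner, J. Math. Phys. {\bf 36}, 62 (1995).
\bibitem{extreme} Z. Van Herstraeten, J. Davis, N. C. Dias, J. N. Prata, N. J. Cerf and U. Chabaud, arXiv:2512.14831.
\bibitem{bargmann} V. Bargmann, Commun. Pure Appl. Math. {\bf 14}, 187 (1961).
\bibitem{hillery} M. Hillery, Phys. Lett. A {\bf 111}, 409 (1985).
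\bibitem{filip} R. Filip and L. Mi\v{s}ta, Phys. Rev. Lett. {\bf 106}, 200401 (2011).
\bibitem{lb} N. L\"utkenhaus and S. M. Barnett, Phys. Rev. A {\bf 51}, 3340 (1995).
\bibitem{stellar} U. Chabaud, D. Markham and F. Grosshans, Phys. Rev. Lett. {\bf 124}, 063605 (2020).
\bibitem{bohmann} M. Bohmann, E. Agudelo and J. Sperling, arXiv:2003.11031.
\bibitem{royer} A. Royer, Phys. Rev. A {\bf 15}, 449 (1977).
\bibitem{boas} R. P. Boas, {\it Entire Functions} (Academic Press, New York, 1954).
\bibitem{eremenko} A. Eremenko and D. Novikov, J. Math. Pures Appl. {\bf 83}, 313 (2004).
\end{thebibliography}

\end{document}
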